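\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem*{Th-intro}{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lm}[Def]{Lemma}

\begin{document}

\title{On the Structure Theorem for Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sechin's theorem that the graded pieces $\Omega^*_{(r)}(X)$ of algebraic cobordism are unions of finitely presented modules over the Lazard ring, each built from free modules and modules $\LL/I(p,n)x$ with $\deg x\ge\frac{p^n-1}{p-1}$. The proof is an induction on $r$, based on one lemma about Vishik's symmetric operation modulo $I(p,n)$. It needs neither Brown-Peterson cohomology, nor Landweber's structure theorems, nor a prior coherence result. We also deduce the Syzygies Conjecture.
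\end{abstract}

\maketitle

\section{Introduction}

Cohomological operations restrict the modules over the Lazard ring $\LL$ that can occur as cobordism groups. Using stable operations, Landweber \cite{Land-ann, Land-ass} showed that the complex cobordism of a finite complex has a finite filtration whose factors are shifts of $\LL$ and of the quotients $\LL/I(p,n)$ by certain prime ideals. Unstable operations also restrict the degrees. Quillen \cite{Quil} used them to find generators in non-negative degrees, and Boardman, Johnson and Wilson \cite[Th. 21.12]{BJW} bounded from below the shifts in a Landweber filtration of the Brown-Peterson cohomology of a finite complex.

For the algebraic cobordism $\Omega^*$ of Levine and Morel \cite{LevMor}, suitable unstable operations were constructed by Vishik \cite{Vish_Symm}. With these symmetric operations he proved that the relations of $\Omega^*(X)$ lie in positive codimensions, and he conjectured similar bounds for all syzygies \cite{Vish_Lazard}. Sechin settled the conjecture by means of the following theorem \cite[Th. 3.13]{Sech}. Here $\Omega^*_{(r)}$ denotes the $r$-th factor of the filtration by codimension of support.

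\begin{Th-intro}[Sechin; Th. \ref{th:filtration} below]
Let $X$ be a smooth quasi-projective variety over a field of characteristic zero, and let $r\ge0$. Then $\Omega^*_{(r)}(X)$ is a union of finitely presented graded $\LL$-submodules, each of which admits a finite filtration with factors of the form $\LL y$, $\deg y\ge 0$, or $\LL/I(p,n)x$, $\deg x\ge \frac{p^n-1}{p-1}$, for primes $p$ and integers $n\ge1$.
\end{Th-intro}

The only earlier proof known to us is that of \cite{Sech}. It first derives ind-coherence from Vishik's theorem on relations and passes to $BP^*$. The filtration is then built from the bottom: in a cyclic module one searches for a monomial multiple of the generator which has a prime annihilator. This requires Landweber's results on invariant ideals, and the computation of the operations on every monomial $p^{k_0}v_1^{k_1}\cdots v_n^{k_n}$ modulo an ideal that depends on the monomial. Finally, the result is carried back to $\Omega^*$ through the theory of comodules.

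We build the filtration from the top, and never search for elements with prime annihilator. The point is that for a cyclic subquotient $\LL/J\cdot z$ killed by $p$, the top factor can be read off from $r=\deg z$ alone. Namely, if $\frac{p^n-1}{p-1}\le r<\frac{p^{n+1}-1}{p-1}$, then $J\subset I(p,n)$. The submodule $I(p,n)z$ is generated by $v_1z,\ldots,v_{n-1}z$. Adjoining these elements one at a time produces cyclic modules of the same kind, with generators of smaller positive degree, and induction on $r$ ends the proof. The argument takes place in $\LL$ itself, and finite presentation comes out as a consequence.

The deep input, here as in \cite{Sech}, is the existence of the symmetric operation. We use no result of \cite{Sech}, but we owe several ideas to that paper. The reduction to cyclic modules is Sechin's, and our admissible ideals are modelled on the annihilators of his $\Phi$-modules. Our Lemma \ref{lm:main} uses that the symmetric operation almost commutes with $v_n$, and that its lowest coefficient divides by $v_n$; both phenomena appear, for $BP$, in \cite[Lemma 3.4]{Sech}. The use of the divisibility of $St$ by the formal $p$ goes back to \cite{Quil, Vish_Lazard}, and choosing an element of extremal degree in an invariant ideal is a standard device from Landweber's work \cite{Land-ann}. What we add is the induction on $r$ through the ideal quotients $(J:v_n)$, and the remark that division by $v_n$ applies directly to such an extremal element, so that invariant ideals need not be classified.

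{\it Outline.} Section \ref{sec:prelim} collects known facts on $\LL$ and on operations. The proof of the theorem is Section \ref{sec:structure}. In Section \ref{sec:resolutions} we deduce the Syzygies Conjecture.

\section{Preliminaries}\label{sec:prelim}

Varieties are quasi-projective over a field $F$ of characteristic zero. We grade $\Omega^*$ by codimension, and all ideals and modules are graded. For Laurent series in $t$, the symbol $O(t^a)$ stands for a series with no terms of degree less than $a$ in $t$. In particular, $O(1)$ is a series without negative powers of $t$.

\subsection{The Lazard ring}

The formal group law of $\Omega^*$ is universal and identifies $\Omega^*(\Spec F)$ with $\LL$ \cite[Th. 1.2.7]{LevMor}. This is a polynomial ring over $\LL^0=\ZZ$ on generators of negative degrees. For a prime $p$, let $v_n\in\LL^{1-p^n}$ be the coefficient of $t^{p^n}$ in $p\cdot_\Omega t$, so that $v_0=p$. Put
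$$[p]=\frac{p\cdot_\Omega t}{t},\qquad I(p,n)=(v_0,\ldots,v_{n-1}).$$
These are the usual Landweber ideals. We need only the following classical fact, which goes back to Lazard \cite{Laz}; see e.g. \cite[Prop. 2.3.8]{Hau}.

\begin{Prop}\label{prop:lazard}
For $n\ge1$ the ring $\LL/I(p,n)$ is a domain. In it $v_n\neq0$, and over it $[p]=v_nt^{p^n-1}+O(t^{p^n})$.
\end{Prop}

If an ideal $J$ contains $p$, then $\LL/J=\LL_{(p)}/J_{(p)}$. Thus series over $\LL_{(p)}$ can be reduced modulo $J$.

\subsection{Landweber-Novikov, Steenrod and symmetric operations}

We refer to \cite[Section 3]{Vish_Lazard} for this material. An operation is a map that commutes with pull-backs and sends $0$ to $0$. A multiplicative operation $G$ acts on first Chern classes of line bundles by a series $\gamma_G$. For the two such operations below, the action on $\LL$ classifies the formal group law $\gamma_G(\gamma_G^{-1}(x)+_\Omega\gamma_G^{-1}(y))$.

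The {\sl total Landweber-Novikov operation} $S=\sum_\alpha s_\alpha b^\alpha:\Omega^*\to\Omega^*[b_1,b_2,\ldots]$ is the multiplicative operation with $\gamma_S(x)=x+\sum_{i\ge1} b_ix^{i+1}$. Here $s_0$ is the identity, and $s_\alpha$ raises the degree by $|\alpha|=\sum i\alpha_i$. For $\lambda\in\LL^{-m}$, the integers $s_\alpha(\lambda)$ with $|\alpha|=m$ are the characteristic numbers of $\lambda$, and they all vanish only if $\lambda=0$. An ideal is {\sl invariant} if it is stable under all $s_\alpha$.

Applying $S$ to the coefficients of $p\cdot_\Omega t$ gives $\gamma_S(p\cdot_\Omega\gamma_S^{-1}(t))$, which is $v_nt^{p^n}+O(t^{p^n+1})$ modulo $I(p,n)$. Hence
\begin{equation}\label{eq:vn}
I(p,n)\text{ is invariant,}\qquad S(v_n)\equiv v_n \mod I(p,n).
\end{equation}

The {\sl Steenrod operation} $St:\Omega^*\to(\Omega^*\ot\Zp)((t))$ is the multiplicative operation with $\gamma_{St}(x)=x\prod_{i=1}^{p-1}(x+_\Omega i\cdot_\Omega t)$. Write $\gamma_{St}(x)=w\cdot(x+\sum_{i\ge1} c_ix^{i+1})$, where
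$$w=\prod_{i=1}^{p-1}(i\cdot_\Omega t)=(p-1)!\,t^{p-1}+O(t^p)$$
is $t^{p-1}$ times a unit of $\LL_{(p)}[[t]]$. For homogeneous $\lambda\in\LL$ we have $St(\lambda)=w^{\deg\lambda}S(\lambda)|_{b_i=c_i}$. In particular, for any ideal $J$ containing $p$,
\begin{equation}\label{eq:primitive}
S(\lambda)\equiv\lambda \mod J\quad\Longrightarrow\quad St(\lambda)\equiv w^{\deg\lambda}\lambda \mod J.
\end{equation}

\begin{Th}[Vishik, {\cite[Th. 7.1]{Vish_Symm}}]\label{th:vishik}
For each prime $p$ there is an operation $\Phi:\Omega^*\to(\Omega^*\ot\Zp)[t^{-1}]$, the symmetric operation, such that for every homogeneous class $u$
\begin{equation}\label{eq:symm}
[p]\,\Phi(u)=u^p-St(u)+O(t).
\end{equation}
\end{Th}

The constant term of $[p]$ is $p$. So, for series over a module without $p$-torsion, $[p]g=O(t^a)$ implies $g=O(t^a)$. As $St$ is additive, it follows from \eqref{eq:symm} that the coefficients of $\Phi$ at negative powers of $t$ are additive on each $\LL^{-m}$.

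\subsection{Operations and the topological filtration}

Let $\tau^r\Omega^*(X)$ consist of the classes that vanish outside a closed subset of codimension at least $r$, and put $\Omega^*_{(r)}=\tau^r\Omega^*/\tau^{r+1}\Omega^*$. The $\LL$-module $\Omega^*_{(r)}(X)$ is generated in degree $r$, by the classes of resolutions of irreducible subvarieties of codimension $r$ \cite[Cor. 4.5.8]{LevMor}. The module $\Omega^*_{(0)}(X)$ is free on the components of $X$ \cite[Cor. 4.4.3]{LevMor}.

Operations carry relations between these generators to relations. This is due to Vishik (\cite[Prop. 7.14]{Vish_Symm} and the proof of \cite[Th. 4.1]{Vish_Lazard}), and it is an input of \cite{Sech} as well. For completeness we derive the form we need from Th. \ref{th:vishik}.

\begin{Prop}\label{prop:relations}
Let $X$ be smooth and $r\ge1$. Suppose that $\sum\lambda_iz_i=0$, where $z_i\in\Omega^r_{(r)}(X)$ and the $\lambda_i\in\LL$ are homogeneous of one degree. Then
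$$\sum S(\lambda_i)z_i=0,\qquad \sum\Phi(\lambda_i)z_i=O(t^{1-r(p-1)}),$$
the second equality holding over $\Omega^*_{(r)}(X)\ot\Zp$ for each prime $p$.
\end{Prop}

\begin{proof}
The claims involve only additive operations on $\LL$, so we may assume that the $z_i$ are the classes of distinct irreducible subvarieties $Z_i$. We may also remove from $X$ a closed subset of codimension greater than $r$. Thus we can assume that the $Z_i$ are smooth and disjoint with trivial normal bundles, and that $\iota_*\lambda=0$ in $\Omega^*(X)$. Here $\iota:Z=\coprod Z_i\to X$ is the inclusion, and $\lambda\in\Omega^*(Z)$ equals $\lambda_i$ on $Z_i$.

Let $G$ be $S$ or $\Phi$. We use deformation to the normal cone. Let $W$ be the blow-up of $X\times\Aff^1$ along $Z\times0$, with its closed embedding $e:Z\times\Aff^1\to W$, and identify $\Omega^*(Z\times\Aff^1)$ with $\Omega^*(Z)$. The coefficients of $G(e_*\lambda)$ vanish outside $Z\times\Aff^1$. By the localization sequence \cite[Th. 3.2.7]{LevMor}, we get $G(e_*\lambda)=e_*\mu$ for some $\mu$. The map $e$ is transversal to $X\times1$ and to the exceptional divisor $Z\times\PP^r$. Restricting to them gives
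$$\iota_*\mu=G(\iota_*\lambda)=0,\qquad \mu h^r=G(\lambda h^r),$$
where $h$ is the hyperplane class of $\PP^r$.

By the projective bundle theorem, the second equality determines $\mu$. On $Z_i\times\PP^r$ its right side is pulled back from $\PP^r$, where $h^{r+1}=0$. There $S(\lambda_ih^r)=S(\lambda_i)h^r$, which proves the first claim. Since $(\lambda_ih^r)^p=0$ and $w^r\lambda_i^p=O(t)$, we also have
$$[p]\,\Phi(\lambda_ih^r)=-w^rSt(\lambda_i)h^r+O(t)=[p]\,w^r\Phi(\lambda_i)h^r+O(t).$$
We may cancel $[p]$, because $\Omega^*(\PP^r)$ is torsion-free. So for $G=\Phi$ we get $\mu|_{Z_i}=w^r\Phi(\lambda_i)+O(t)$, and therefore $w^r\sum\Phi(\lambda_i)z_i=O(t)$. Division by $w^r$ gives the second claim.
\end{proof}

\section{Admissible ideals and the structure of cobordism}\label{sec:structure}

Proposition \ref{prop:relations} imposes a condition on the annihilator of a cyclic subquotient of $\Omega^*_{(r)}(X)$. We first study this condition inside $\LL$. We then filter $\LL/J$ for every ideal $J$ that satisfies it, and finally return to $X$.

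\subsection{Admissible ideals}

Fix a prime $p$ and put $f(n)=\frac{p^n-1}{p-1}$. Note that
$$f(1)=1,\qquad f(n+1)=f(n)+p^n=pf(n)+1.$$

\begin{Def}[cf. {\cite[Def. 3.6]{Sech}}]
Let $r\ge1$. An ideal $J\subset\LL$ is {\sl $r$-admissible} if it contains $p$, is invariant, and for every homogeneous $\lambda\in J$ satisfies
$$\Phi(\lambda)\equiv O(t^{1-r(p-1)})\mod J.$$
\end{Def}

We do not assume that $J$ is finitely generated, and we allow $J=\LL$. The condition concerns only negative powers of $t$, where $\Phi$ is additive. Hence a sum of $r$-admissible ideals is $r$-admissible. As usual, $(J:v)=\{\lambda\in\LL\mid v\lambda\in J\}$.

\begin{Lm}\label{lm:main}
Let $n,r\ge1$, and let $J$ be an $r$-admissible ideal containing $I(p,n)$.
\begin{enumerate}
\item If $r\ge f(n)$, then $I(p,n)$ is $r$-admissible.
\item If $r\ge f(n+1)$, then $(J:v_n)$ is $(r+\deg v_n)$-admissible.
\item If $r<f(n+1)$, then $J=I(p,n)$ or $J=\LL$.
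\end{enumerate}
\end{Lm}

\begin{proof}
Write $I=I(p,n)$, $v=v_n$ and $q=p^n-1=(p-1)f(n)$. We compute with Laurent series over the domain $R=\LL/I$. By Prop. \ref{prop:lazard}, the lowest term of $[p]$ is $vt^q$. Thus $[p]g=O(t^a)$ implies $g=O(t^{a-q})$.

(1) Let $\lambda\in I$ be homogeneous. By \eqref{eq:vn} and \eqref{eq:primitive}, $I$ is invariant and $St(\lambda)=0$ over $R$. So \eqref{eq:symm} reads $[p]\Phi(\lambda)=O(t)$, and $\Phi(\lambda)=O(t^{1-q})$. This suffices, since $q\le r(p-1)$.

(2) Put $r'=r-q$. Then $r'>f(n)$, that is, $r'(p-1)>q$. Let $\lambda$ be homogeneous with $v\lambda\in J$. By \eqref{eq:vn} we have $S(v\lambda)=vS(\lambda)$ over $R$, so $(J:v)$ is invariant. It clearly contains $p$. By \eqref{eq:primitive} we have $w^qSt(v\lambda)=v\,St(\lambda)$. Therefore \eqref{eq:symm} gives $[p]\bigl(v\Phi(\lambda)-w^q\Phi(v\lambda)\bigr)=O(1)$, and
$$v\,\Phi(\lambda)=w^q\,\Phi(v\lambda)+O(t^{-q}).$$
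Modulo $J$, both terms on the right are $O(t^{1-r'(p-1)})$: the first because $J$ is $r$-admissible and $w^q=O(t^{q(p-1)})$, the second because $q<r'(p-1)$. Hence $\Phi(\lambda)\equiv O(t^{1-r'(p-1)})$ modulo $(J:v)$.

(3) Suppose that $J\neq I$ and $J\ne\LL$. Choose a homogeneous $\lambda\in J\setminus I$ of maximal degree $-m$. Then $m>0$, because $J\cap\ZZ=p\ZZ$. For $\alpha\ne0$ the element $s_\alpha(\lambda)\in J$ has greater degree, so it lies in $I$. By \eqref{eq:primitive} and \eqref{eq:symm},
$$[p]\,\Phi(\lambda)=-w^{-m}\lambda+O(1).$$
Comparing lowest terms, we see that $\Phi(\lambda)$ begins with $\mu t^{-m(p-1)-q}$, where $v\mu=\pm\lambda$ in $R$. Thus $\mu$ is a non-zero homogeneous element of $R$ of degree $q-m$. As $R$ vanishes in positive degrees, $m\ge q$. Since $r\le pf(n)$, we obtain
$$m(p-1)+q\ge pq\ge r(p-1).$$
So $\mu\in J/I$ by admissibility. But $\deg\mu>\deg\lambda$, contrary to the choice of $\lambda$.
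\end{proof}

\subsection{Filtration of a cyclic module}

\begin{Prop}\label{prop:cyclic}
Let $J$ be $r$-admissible and let $\deg z=r$. Then $\LL/J\cdot z$ has a finite filtration with factors $\LL/I(p,n)x$, where $n\ge1$ and $f(n)\le\deg x\le r$.
\end{Prop}

\begin{proof}
We use induction on $r$, and may assume that $J\ne\LL$. Define $n\ge 1$ by $f(n)\le r<f(n+1)$, and put $J_k=J+I(p,k)$ for $1\le k\le n$. These ideals are $r$-admissible by Lemma \ref{lm:main}(1). They are proper, since their degree zero part is $p\ZZ$. By Lemma \ref{lm:main}(3) the last of them is $I(p,n)$, so we have a chain
$$J=J_1\subset J_2\subset\cdots\subset J_n=I(p,n)\subset\LL.$$
It filters $\LL/J\cdot z$, and the top factor $\LL/I(p,n)z$ has the required form. If $n=1$, in particular if $r=1$, there are no other factors.

For $1\le k<n$ we have $J_{k+1}=J_k+(v_k)$, so the corresponding factor is $\LL/(J_k:v_k)\cdot v_kz$. Its generator has degree $r_k=r-(p^k-1)$. Since $r\ge f(k+1)$, we have $1\le r_k<r$, and $(J_k:v_k)$ is $r_k$-admissible by Lemma \ref{lm:main}(2). The induction hypothesis now applies to each of these factors.
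\end{proof}

\subsection{Filtration of algebraic cobordism}

\begin{Th}\label{th:filtration}
Let $X$ be a smooth variety and $r\ge0$. Then $\Omega^*_{(r)}(X)$ is a directed union of finitely presented $\LL$-submodules, each of which has a finite filtration with factors of the form
\begin{equation}\label{eq:factors}
\LL y,\quad \deg y=r,\qquad\text{or}\qquad \LL/I(p,n)x,\quad \frac{p^n-1}{p-1}\le\deg x\le r,
\end{equation}
for primes $p$ and integers $n\ge1$.

More precisely, if $r\ge1$ and $A'\subset A$ are subgroups of $\Omega^r_{(r)}(X)$ with $A/A'$ finitely generated, then $\LL A/\LL A'$ has a finite filtration with factors \eqref{eq:factors}.
\end{Th}

\begin{proof}
For $r=0$ the module is free on finitely many generators of degree $0$. Let $r\ge1$. Then $\Omega^*_{(r)}(X)$ is the directed union of the submodules $\LL A$ with $A$ finitely generated. The modules \eqref{eq:factors} are finitely presented, and so are their iterated extensions. It is therefore enough to prove the last assertion.

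Inserting finitely many intermediate subgroups, we may assume that $A/A'$ is $\ZZ$ or $\ZZ/p$, generated by the image of some $z\in A$. Then
$$\LL A/\LL A'=\LL/J\cdot z,\qquad J=\{\lambda\in\LL\mid\lambda z\in\LL A'\}.$$
The degree $r$ part of $\LL A'$ is $A'$, so $J\cap\ZZ$ is $0$ or $p\ZZ$, respectively. Every homogeneous $\lambda\in J$ occurs in a homogeneous relation $\lambda z+\sum\lambda_iz_i=0$ with $z_i\in A'$. Applying Prop. \ref{prop:relations} to this relation shows that $J$ is invariant.

If $J\cap\ZZ=0$, then all characteristic numbers of elements of $J$ vanish. Hence $J=0$ and the module is free.

If $p\in J$, then the second equality of Prop. \ref{prop:relations}, taken modulo $\LL A'\ot\Zp$, says that $J$ is $r$-admissible. We conclude by Prop. \ref{prop:cyclic}.
\end{proof}

\section{Free resolutions of algebraic cobordism}\label{sec:resolutions}

We end with Vishik's Syzygies Conjecture \cite[Conj. 4.5]{Vish_Lazard}, first proved in \cite[Th. 5.5]{Sech}. The count of degrees in the Koszul complex is the one made in those papers. In place of the criterion in terms of $\mathrm{Tor}$-groups used in \cite{Sech}, we apply the horseshoe lemma.

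\begin{Th}[Sechin]\label{th:syzygies}
For $X$ smooth of dimension $d$, there is a free graded resolution $P_\bullet\to\Omega^*(X)$ over $\LL$ in which all basis elements of $P_j$ have degrees in the interval $[j,d]$.
\end{Th}

\begin{proof}
Call such a resolution good. For $r\le d$, each module \eqref{eq:factors} has a good resolution. This is clear for $\LL y$. The sequence $v_0,\ldots,v_{n-1}$ is regular by Prop. \ref{prop:lazard}, so its Koszul complex resolves $\LL/I(p,n)x$. The $j$-th term has a basis indexed by the subsets $T\subset\{0,\ldots,n-1\}$ of size $j$, in degrees
$$\deg x-\sum_{i\in T}(p^i-1).$$
These lie in $[j,d]$, because $1+p+\cdots+p^{n-1}\le\deg x\le d$.

For each $r$ with $1\le r\le d$, well-order the elements of $\Omega^r_{(r)}(X)$ and adjoin them one at a time. The last assertion of Th. \ref{th:filtration} applies to every step. This refines the finite filtration $\tau^\bullet\Omega^*(X)$ to a well-ordered increasing filtration $(M_\beta)$ with $M_0=0$, with unions at limit ordinals, and with all factors $M_{\beta+1}/M_\beta$ of the form \eqref{eq:factors}.

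By the horseshoe lemma, a good resolution of $M_\beta$ extends to one of $M_{\beta+1}$: in each term one adds the basis of a good resolution of $M_{\beta+1}/M_\beta$. At a limit ordinal we take the union of the resolutions already built. It is exact, and it is free on the union of their bases. Transfinite induction thus gives a good resolution of $\Omega^*(X)$.
\end{proof}

The terms $P_1\to P_0$ recover Vishik's theorem that $\Omega^*(X)$ has relations in positive codimensions \cite[Th. 4.3]{Vish_Lazard}, which we have not used.

\end{document}
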